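\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\EP}{Erd\H os-P\'osa}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1:} \emph{#2}\par\medskip}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1:} \emph{#2}\par\medskip}

\title{The edge-\EP\ property of $3$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $3$-connected graph has the edge-\EP\ property if and only if it has two vertices whose deletion leaves a path, and that hitting sets of polynomial size then suffice. We also prove that the property passes from an arbitrary graph to all its $3$-connected minors. In particular, no graph of treewidth at least~$4$ has the property, and this bound is optimal.
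\end{abstract}

\section{Introduction}

Suppose that a graph $G$ does not have $k$ edge-disjoint subgraphs that each contain $H$ as a minor. Can we destroy all $H$-minors of $G$ by deleting a number of edges that depends only on $k$ and $H$? If the answer is always yes, then $H$ has the \emph{edge-\EP\ property}.

The vertex version of this question goes back to Erd\H os and P\'osa~\cite{EP}. Robertson and Seymour~\cite{RS5} showed that its answer is yes exactly when $H$ is planar. The central problem for the edge version is to find the condition that replaces planarity. Planarity is still necessary~\cite{RT}, but Bruhn, Heinlein and Joos~\cite{BHJ} showed that it is not sufficient: the property fails for long ladders and for subcubic trees of large pathwidth. Steck and Ulmer~\cite{SU} lowered the required length of the ladder to $14$, and Bruhn and Steck~\cite{BSwalls} added walls to the list.

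On the positive side there are cycles~\cite{BHJlong}, the multigraphs on two vertices~\cite{RST}, the house and the ladder with three rungs~\cite{SU}, and $K_4$~\cite{BH}. Only the last of these is $3$-connected. We solve the problem for all $3$-connected graphs.

\begin{theorem}\label{thm:main}
A $3$-connected graph has the edge-\EP\ property if and only if it has two vertices whose deletion leaves a path. In that case it has a polynomial edge-\EP\ function.
\end{theorem}

For example, all wheels have the property, and so do the prism and $K_5$ minus an edge. The cube does not, and neither does any $4$-connected graph. Raymond, Sau and Thilikos~\cite{RST} asked whether the property always comes with a polynomial bound. Theorem~\ref{thm:main} confirms this for $3$-connected graphs.

The vertex property is closed under taking minors. Bruhn and Steck~\cite{BSconn} raised the question of whether the edge property is. Our second theorem shows that it is whenever the minor is $3$-connected, with no assumption on the larger graph.

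\begin{theorem}\label{thm:minor}
If a graph has the edge-\EP\ property, then so does each of its $3$-connected minors.
\end{theorem}

Bruhn, Heinlein and Joos~\cite{BHJ} conjectured that large treewidth rules out the property. Bruhn and Steck~\cite{BSsub} proved this for subcubic graphs of treewidth at least $2500$. Our two theorems give the exact threshold for all graphs.

\begin{corollary}\label{cor:tw}
No graph of treewidth at least $4$ has the edge-\EP\ property.
\end{corollary}

As $K_4$ has treewidth $3$, the bound cannot be lowered.

The negative results for planar graphs cited above use a gadget called the \emph{condensed wall}, and it was proposed that this gadget determines where the property fails.

\begin{conjecture}[Bruhn, Heinlein and Joos~\cite{BHJ}]\label{conj}
Every planar minor of a condensed wall has the edge-\EP\ property.
\end{conjecture}

The octahedron turns out to be a counterexample. We retain just one idea from the condensed wall: if the vertices of a path are joined alternately to two further vertices, then the edges of the path form a large cut between these two. We do not tailor the rest of the construction to $H$ by hand. Instead we put such a path on every edge of a $3$-connected minor and break the paths one after the other. The step at which the minor disappears supplies the gadget.

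Section~\ref{sec:def} fixes notation. Section~\ref{sec:neg} contains the counterexamples. In Section~\ref{sec:pos} we prove the polynomial bound and deduce the results above. Section~\ref{sec:disc} discusses consequences and remaining questions.

\section{Definitions}\label{sec:def}

Our notation follows Diestel~\cite{Diestel}. Graphs are finite and simple, except that host graphs in Section~\ref{sec:pos} may have parallel edges. A graph is an \emph{$H$-expansion} if it has $H$ as a minor, and \emph{$H$-free} otherwise. A \emph{model} of $H$ is a family of branch sets witnessing an $H$-minor. A \emph{hitting set} in $G$ is an edge set $F$ such that $G-F$ is $H$-free. An \emph{edge-\EP\ function} for $H$ is a function $g$ such that, for all $k$, every graph has $k$ edge-disjoint $H$-expansions or a hitting set of size at most $g(k)$.

A \emph{$2$-apex forest} is a graph that becomes a forest after deleting at most two vertices. These graphs form a minor-closed class and have treewidth at most $3$. The \emph{double fan} $D_t$ consists of a path on $t$ vertices and two further vertices, its \emph{hubs}, each adjacent to all vertices of the path. It is planar.

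\begin{lemma}\label{lem:path}
If $J$ is $3$-connected and planar and $J-\{x,y\}$ is a forest, then $J-\{x,y\}$ is a path.
\end{lemma}
\begin{proof}
The forest is connected, and each of its leaves is adjacent to both $x$ and~$y$. Three leaves would form a $K_{3,3}$-minor with $x$, $y$ and the rest of the tree.
\end{proof}

We say that $G_1\cup G_2$ arises by \emph{gluing} if $G_1\cap G_2$ is a complete graph on at most two vertices. The following standard fact implies that, for $3$-connected $J$, gluing $J$-free graphs gives a $J$-free graph.

\begin{lemma}\label{lem:sep}
Let $G_1$ and $G_2$ share at most two vertices. Put $G_i'=G_i+uu'$ if they share two vertices $u,u'$ and $G_{3-i}$ contains a $u$--$u'$ path, and put $G_i'=G_i$ otherwise. Then every $3$-connected minor of $G_1\cup G_2$ is a minor of $G_1'$ or of $G_2'$.
\end{lemma}

We use two further standard facts. First, given a model of $H$ in $G$ and a $2$-connected subgraph $B$ of $H$, there is a block of $G$ on which the branch sets of the vertices of $B$ induce a model of $B$. We say that $B$ is \emph{modelled} in that block. Second, by a theorem of Tutte~\cite{Tutte}, every $2$-connected graph has a tree-decomposition whose adhesion sets have size $2$ and whose torsos are $3$-connected or cycles. Moreover, the graph contains a subdivision of each torso whose branch vertices are the vertices of the bag. Joining these decompositions along the block structure gives a \emph{Tutte decomposition} of an arbitrary graph.

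\section{Graphs without the Property}\label{sec:neg}

In this section we prove the following.

\begin{proposition}\label{prop:neg}
If $H$ has a $3$-connected minor that is not a $2$-apex forest, then $H$ does not have the edge-\EP\ property.
\end{proposition}

To \emph{$n$-inflate} an edge is to add $n$ new paths of length $2$ between its ends. This amounts to gluing on $n$ triangles.

The octahedron illustrates the construction. Let $n\ge4$, take a path $P=p_1\dots p_{2n}$, join its odd vertices to a new vertex $w$ and its even vertices to a new vertex $w'$, and $n$-inflate $wp_1$ and $w'p_{2n}$. Arrange $n$ copies of this graph in a ring by identifying $p_{2n}$ in each copy with $p_1$ in the next. After deleting fewer than $n$ edges, one copy is intact and all others can still be traversed, so an octahedron minor remains. On the other hand, the octahedron is not a $2$-apex forest. By Lemma~\ref{lem:sep}, each of its expansions must therefore contain a whole copy of $P$ and traverse all other copies. But a copy cannot be traversed without an edge of $P$. Hence no two expansions are edge-disjoint.

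For the rest of the section let $H$ be as in Proposition~\ref{prop:neg}. Among the $3$-connected minors of $H$ that are not $2$-apex forests, let $J$ have the largest number of edges.

\subsection{Finding a gadget}

Let $K$ be a graph with four distinct vertices $u,v,w,w'$ and edges $f=uv$, $uw'$ and $vw$. For $n\ge0$ we obtain $K^{(n)}$ by replacing $f$ with a path
\[
P=u\,p_1\dots p_{2n}\,v
\]
and joining $p_i$ to $w$ for odd $i$ and to $w'$ for even $i$. We call $K$, with these four vertices, a \emph{trap} if $K-f$ is $2$-connected and $K^{(n)}-e$ is $J$-free for all $n\ge0$ and all $e\in E(P)$.

Two operations turn a trap into a trap. We may pass to $K^{(n)}$ and let any edge of $P$ play the role of $f$, exchanging $w$ and $w'$ if necessary; this works because $(K^{(n)})^{(n')}\cong K^{(n+n')}$. We may also glue a $2$-connected $J$-free graph onto an edge other than $f$.

\begin{lemma}\label{lem:trap}
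Some trap has $J$ as a minor.
\end{lemma}
\begin{proof}
Fix an orientation of $J$ and two new vertices $w,w'$. For $C\subseteq E(J)$ and $n\ge1$ we define $J(C,n)$ as follows. Subdivide each edge of $J$ exactly $4n$ times, and join its subdividing vertices alternately to $w$ and $w'$, starting with $w$. For every edge in $C$, delete the middle edge of the corresponding path.

The graph $J(\emptyset,1)$ has $J$ as a minor. The graphs $J(E(J),n)$ are $2$-apex forests and thus $J$-free. Choose $C$ maximal such that $J(C,n)$ has a $J$-minor for some $n$, and let $K$ be this graph. Pick $g\in E(J)\setminus C$, and let $f$ be the middle edge of the path corresponding to $g$. Every graph $K^{(n')}-e$ with $e\in E(P)$ is a minor of $J(C\cup\{g\},n'')$ for large $n''$, and so it is $J$-free.

Each half of a subdivided edge contains a neighbour of $w$ at one end and a neighbour of $w'$ at the other. So the subdividing vertices, together with $w$ and $w'$, span a $2$-connected subgraph of $K-f$. Every other vertex has at least three neighbours in this subgraph. Hence $K-f$ is $2$-connected.
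\end{proof}

\subsection{Counting copies of $J$}

Fix a Tutte decomposition of $H$, and call a node a \emph{$J$-node} if its torso has a $J$-minor. By the choice of $J$, each such torso is isomorphic to $J$. Let $m$ be the number of $J$-nodes. By Lemma~\ref{lem:sep} we have $m\ge1$. Let $H^*$ be the union of those components of $H$ that have a $J$-minor.

A graph is \emph{deficient} if it has a tree-decomposition of adhesion at most $2$ in which fewer than $m$ torsos have a $J$-minor, and each of these has exactly $|V(J)|$ vertices. Gluing a $J$-free graph onto a deficient graph gives a deficient graph.

\begin{lemma}\label{lem:deficient}
Deficient graphs are $H^*$-free.
\end{lemma}
\begin{proof}
A tree-decomposition of a graph induces one of each minor, with no larger adhesion and with torsos that are minors of the old torsos. Thus minors of deficient graphs are deficient, and it suffices to show that $H^*$ is not.

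Consider any tree-decomposition of $H^*$ of adhesion at most $2$. The bag $U$ of a $J$-node is the set of branch vertices of a subdivision of $J$. No two vertices of $U$ are separated by at most two other vertices, so $U$ lies in a bag of the given decomposition. The torso of that bag contains a subdivision of $J$, since excursions from the bag can be replaced by torso edges. If this bag has $|V(J)|$ vertices, it equals $U$. As the $m$ sets $U$ are distinct, $H^*$ is not deficient.
\end{proof}

\subsection{Excluding many expansions}

Our counterexamples are built from the following data:
\begin{itemize}
\item a graph $H_0$ with vertices $x$ and $y$, possibly equal;
\item a trap $K$ with distinct vertices $z$ and $z'$;
\item a graph $L_0$ that arises from $K$ by possibly deleting an edge $zz'\ne f$ and by gluing on $J$-free graphs at single vertices.
\end{itemize}
As $K-f$ is $2$-connected, it contains disjoint paths $Q$ and $Q'$ from $z$ and $z'$, respectively, to $\{w,w'\}$. Neither uses an edge $zz'$. For $n\ge3$ we obtain $L_n$ from $L_0$ by replacing $f$ as in $K^{(n)}$ and $n$-inflating all edges of $Q\cup Q'$.

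Let $\Lambda_n$ consist of $n$ copies of $L_n$, called \emph{layers}, where $z'$ in each layer is identified with $z$ in the next. To form $G_n$, we $n$-inflate all edges of $H_0$ and add $\Lambda_n$, identifying $x$ with $z$ in the first layer and $y$ with $z'$ in the last.

\begin{lemma}\label{lem:construction}
Suppose that the following hold for all $n\ge3$.
\begin{enumerate}
\item[\upshape(i)] Identifying $x$ with $z$ and $y$ with $z'$ in the disjoint union of $H_0$ and $L_0$ gives an $H$-expansion.
\item[\upshape(ii)] Deleting one edge from each copy of $P$ in $G_n$ always leaves a deficient graph.
\item[\upshape(iii)] No component of $H^*$ is a minor of $\Lambda_n$.
\end{enumerate}
Then $H$ does not have the edge-\EP\ property.
\end{lemma}
\begin{proof}
The paths $wp_{2i-1}p_{2i}w'$ and the inflated edges give $n$ edge-disjoint $z$--$z'$ paths in $L_n$. Delete fewer than $n$ edges from $G_n$. Then one layer is intact, every other layer contains a $z$--$z'$ path, and a subdivision of $H_0$ survives. By~(i) an $H$-minor remains. So every hitting set has at least $n$ edges.

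Put $c=|E(L_0)|$. Let $U\subseteq V(L_n)$ consist of $V(Q)$, the vertices added when inflating $Q$, and those $p_i$ that were joined to the end of $Q$ in $\{w,w'\}$. Then $z\in U$ and $z'\notin U$, and every edge leaving $U$ belongs to $P$ or to $L_0$. Hence
\begin{equation}\label{eq:block}
\text{$L_n-E(P)$ has at most $c$ edge-disjoint $z$--$z'$ paths.}
\end{equation}

Every $H$-expansion in $G_n$ has a subgraph whose components are expansions of the components of $H^*$. By~(ii) and Lemma~\ref{lem:deficient}, one of these components contains the copy of $P$ in some layer, say the $i$-th. By~(iii) this component contains $x$ or $y$. It therefore traverses all layers before the $i$-th or all layers after it.

Among edge-disjoint expansions of the first kind, the indices $i$ are distinct. Consider the one with the least index. All the others traverse its layer without using an edge of $P$, so by~\eqref{eq:block} there are at most $c$ others. The second kind is symmetric. Thus $G_n$ has at most $2c+2$ edge-disjoint $H$-expansions, independently of $n$.
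\end{proof}

\subsection{Proof of Proposition~\ref{prop:neg}}

As in~\cite{BSconn}, we work with an outermost relevant block. A \emph{$J$-block} is a block of $H$ with a $J$-minor. An \emph{end pair} $(B,r)$ consists of a $J$-block $B$ and a vertex $r$ of $B$ such that the component of $H-r$ containing $B-r$ meets no other $J$-block. Every component of $H^*$ has an end pair: root its block tree and take a $J$-block farthest from the root.

For an end pair $(B,r)$, let $H_{B,r}$ be obtained from $H$ by deleting the component of $H-r$ that contains $B-r$. This removes a $J$-node, so $H_{B,r}$ is deficient. The rest of $H$ consists of $B$ and of $J$-free graphs glued onto single vertices of $B-r$, which we call \emph{twigs}. Given a model of $B$, to \emph{add the twigs} is to glue each twig onto a vertex of the corresponding branch set.

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
In each of three cases we provide data that satisfy Lemma~\ref{lem:construction}.

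\case{1}{For some end pair $(B,r)$, some trap $K$ has a model of $B$ in which the branch set of $r$ contains an end of $f$.}

By symmetry this end is $u$. Put $H_0=H_{B,r}$ and $x=y=r$. We use the trap $K^{(1)}$, with $p_2v$ in the role of $f$, and put $z=u$ and $z'=p_1$. We obtain $L_0$ from $K^{(1)}-zz'$ by adding the twigs. Identifying $z$ and $z'$ has the effect of contracting the deleted edge, so~(i) holds.

Since $K$ is a trap and the edge $zz'$ is missing, $L_n$ is $J$-free. So is $\Lambda_n$, which gives~(iii). Moreover, $L_n-e+zz'$ is $J$-free for every $e\in E(P)$. After the deletions in~(ii), the ring of layers is therefore a subgraph of a cycle with $J$-free graphs glued onto its edges. It is thus $J$-free, and it is glued onto a deficient graph at $r$. This proves~(ii).

\case{2}{Case 1 does not apply, but for some end pair $(B,r)$ the block $B$ is a minor of a trap $K$.}

Choose $z$ in the branch set of $r$ and put $z'=u$. Then $z\ne z'$, as Case~1 does not apply. Obtain $L_0$ from $K$ by adding the twigs. Let $H_0$ be $H_{B,r}$ with a new isolated vertex $y$, and put $x=r$. Then~(i) holds. The deletions in~(ii) make $\Lambda_n$ a $J$-free graph that is attached only at $x$, so~(ii) holds too.

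Suppose that a component $C$ of $H^*$ has a model in $\Lambda_n$. The only block of a layer that can have a $J$-minor is $K^{(n)}$ with its inflated edges. This block $\widetilde K$ is a trap with $up_1$ in the role of $f$. Consider the first layer in which a $J$-block $B'$ of $C$ is modelled. As $\widetilde K-u$ is $J$-free, the vertex $u$ of this layer lies in the branch set of some $r'\in V(B')$.

For the same reason, every other $J$-block modelled in this layer contains $r'$. Being a different block, it does not meet the component of $H-r'$ containing $B'-r'$. Nor does a $J$-block modelled in a later layer, because $u=z'$ separates the later layers from this one. So $(B',r')$ is an end pair to which Case~1 applies, a contradiction. This proves~(iii).

\case{3}{For no end pair $(B,r)$ is $B$ a minor of a trap.}

Take an end pair $(B,r)$, root the Tutte decomposition of $B$ at a bag containing~$r$, and let $s$ be a $J$-node farthest from the root. Let $B'$ be the union of the torsos of $s$ and its descendants. Then $B'$ arises from $J$ by gluing $2$-connected $J$-free graphs onto edges.

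By Lemma~\ref{lem:trap} some trap $K$ has a model of $J$. For each edge of $J$, choose an edge of $K$ that represents it. By passing to $K^{(1)}$ if necessary, we may assume that $f$ is not chosen. Now glue the same $J$-free graphs onto the chosen edges. The result is a trap with a model of $B'$, and we again call it $K$.

If $s$ were the root, then $B\subseteq B'$ would be a minor of a trap. So $s$ has a parent, with adhesion set $\{x,y\}$ say, and $r\notin V(B')\setminus\{x,y\}$. Let $zz'$ be the edge of $K$ chosen for the torso edge $xy$, with $z$ in the branch set of $x$. We obtain $H_0$ from $H$ by deleting $V(B')\setminus\{x,y\}$ and the twigs at these vertices, and $L_0$ from $K$ by adding these twigs. Then~(i) holds.

The graph $H_0+xy$ is deficient, as the $J$-node $s$ has been removed. After the deletions in~(ii), the layers together with $xy$ form a cycle with $J$-free graphs glued onto its edges. This $J$-free graph is glued onto a deficient graph along $xy$, which gives~(ii). Finally, every block of $\Lambda_n$ with a $J$-minor is a trap, and every component of $H^*$ has an end pair. So~(iii) follows from the assumption of this case.
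\end{proof}

\section{Graphs with the Property}\label{sec:pos}

We now prove the converse for $3$-connected graphs.

\begin{proposition}\label{prop:pos}
If $H$ is $3$-connected and has two vertices whose deletion leaves a path, then $H$ has a polynomial edge-\EP\ function.
\end{proposition}

We fix such a graph $H$ and put $h=|V(H)|$. Then $H$ is a minor of $D_h$, so every $H$-free graph is $D_h$-free.

The proof has three steps. We first reduce to a host graph that splits into $O(k)$ pieces, each $H$-free and of bounded pathwidth. Next we give infinite capacity to as many edges as possible without creating a packing of $k$ expansions. Finally we follow a system of disjoint paths through each piece. As there is no large double fan, the paths interact only in pairs. Where they have infinite capacity, so does everything attached to them. Where they do not, deleting few edges creates a separation of order at most $2$, and we can use that $H$ is $3$-connected.

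\subsection{Graphs without double fans}

All our double fans come from the following observation.

\begin{lemma}\label{lem:fan}
Let $\mathcal W$ be a set of at least three disjoint paths in a graph.
\begin{enumerate}
\item[\upshape(i)] Let $U$ be a connected vertex set that meets some path of $\mathcal W$ and meets or has a neighbour on each of them. Then some $W\in\mathcal W$ is joined to two others by paths that start in $U\cap V(W)$ and whose inner vertices lie in $U$ and on no path of $\mathcal W$.
\item[\upshape(ii)] Let $W,W',W''\in\mathcal W$ be distinct. Suppose that $2t$ paths start in distinct vertices of $W$ and, in the order of these vertices, end alternately on $W'$ and $W''$. If their interiors are disjoint from each other and from $W\cup W'\cup W''$, then there is a $D_t$-minor.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $U$ is connected, such paths inside $U$ join the members of $\mathcal W$ that meet $U$ in the pattern of a tree. Every other member can be attached to this tree as a leaf. The resulting tree has a node of degree at least $2$.

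(ii) Contract $W'$ and $W''$ to hubs, and divide $W$ into $t$ subpaths that each contain two of the starting vertices.
\end{proof}

The next lemma belongs to the work of Dang~\cite{Dang} on unavoidable minors of $3$-connected graphs of large pathwidth. We give a direct proof. The pathwidth of a vertex set is that of the subgraph it induces.

\begin{lemma}\label{lem:pw}
The pathwidth of $3$-connected $D_t$-free graphs is bounded in terms of $t$.
\end{lemma}
\begin{proof}
Let $G$ be such a graph. As $D_t$ is planar, $G$ has treewidth at most some $\omega=\omega(t)$ by~\cite{RS5}. Put $a=2\omega+4$, and call a connected vertex set a \emph{region} if it has at most $a$ neighbours.

For any connected set $R$, there is a bag whose deletion leaves at most half of $N(R)$ in each component. Add a vertex of $R$ to this bag and delete the resulting set from $R$. Every remaining component of $R$ has at most $|N(R)|/2+\omega+2$ neighbours. This has two consequences for every $p$:
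\begin{itemize}
\item[(a)] an inclusion-minimal region of pathwidth at least $p$ has pathwidth at most $p+\omega+2$;
\item[(b)] a connected set with $d$ neighbours and pathwidth at least $p+d(\omega+2)$ contains a region of pathwidth at least $p$.
\end{itemize}

\claim{1}{For every $p$, each region $C$ of sufficiently large pathwidth contains a region $C'$ of pathwidth at least $p$ such that some component of $C\setminus C'$ contains a neighbour of every vertex of $N(C)$.}

Choose a non-empty set $S\subseteq C$ of at most $a$ vertices that contains a neighbour of each vertex of $N(C)$. Let $\mathcal R$ be a maximal family of disjoint subsets of $C\setminus S$ that are minimal regions of pathwidth at least $p$. We are done unless each member of $\mathcal R$ separates two vertices of $S$ in $G[C]$, so assume that each does. We show that the pathwidth of $C$ is then bounded in terms of $p$ and $\omega$.

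Call the components of $C\setminus\bigcup\mathcal R$ \emph{gaps}. Let $\Gamma$ arise from $G[C]$ by contracting all gaps and all members of $\mathcal R$. From any vertex $\gamma$ of $\Gamma$, take a shortest path to each gap that meets $S$. These at most $a$ paths contain all of $\mathcal R$. So at most $a$ members of $\mathcal R$ have any given distance from $\gamma$.

In particular, a gap is adjacent to at most $a$ members of $\mathcal R$. Delete from the gap their neighbours and $S$, in total at most $a^2+a$ vertices. Each remaining component has at most $a^2+2a$ neighbours and contains no region of pathwidth at least $p$. By~(b) the gaps have bounded pathwidth, and by~(a) so do the members of $\mathcal R$.

Now fix $\gamma$ and concatenate path-decompositions of all these sets in the order of their distance from $\gamma$. To the bags at distance $d$, add $N(R)\cap C$ for all $R\in\mathcal R$ at distance $d-1$, $d$ or $d+1$. This is a path-decomposition of $G[C]$ of bounded width, which proves Claim~1.

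\medskip
Define $n_{a+1}=1$ and $n_c=2ta^3(n_{c+1}+t+1)$ for $c=a,\dots,3$. Suppose that $G$ has very large pathwidth. Delete three vertices and let $C_0$ be a remaining component of largest pathwidth. Claim~1 gives regions $C_0\supseteq C_1\supseteq\dots\supseteq C_{n_3}$ and components $Y_i$ of $C_i\setminus C_{i+1}$ such that every vertex of $N(C_i)$ has a neighbour in $Y_i$. Since $Y_i$ meets $N(C_{i+1})$, it is adjacent to $Y_{i+1}$. Hence
\begin{equation}\label{eq:apex}
|N(C_i)\cap N(C_{i+t})|\le1,
\end{equation}
as two common vertices would form a $D_t$-minor with $Y_i,\dots,Y_{i+t-1}$.

Choose $c$ maximal such that for some $i$ there are $c$ disjoint $N(C_i)$--$N(C_{i+n_c})$ paths, and let $\mathcal W$ be such a set of paths. Since $G$ is $3$-connected, $3\le c\le a$. Each path of $\mathcal W$ meets every $N(C_l)$ with $i\le l\le i+n_c$. For $0\le j<2ta^3$ put $i_j=i+j(n_{c+1}+t+1)$ and
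\[
U_j=Y_{i_j+t}\cup\bigl(N(C_{i_j+t})\setminus N(C_{i_j})\bigr)\subseteq C_{i_j}\setminus C_{i_j+t+1}.
\]
These sets are disjoint, and by~\eqref{eq:apex} each satisfies the hypothesis of Lemma~\ref{lem:fan}(i).

By the choice of $c$ and Menger's theorem, $c$ vertices separate $N(C_{i_j+t+1})$ from $N(C_{i_{j+1}})$. Each path of $\mathcal W$ contains exactly one of them. It does not leave $C_{i_j+t+1}$ after this vertex and does not enter $C_{i_{j+1}}$ before it. So each path visits the sets $U_j$ in increasing order. For $2t$ indices $j$, Lemma~\ref{lem:fan}(i) returns the same ordered triple of paths. Lemma~\ref{lem:fan}(ii) now gives a $D_t$-minor, a contradiction.
\end{proof}

\subsection{Reduction to bounded pathwidth}

From now on, \emph{bounded} means bounded in terms of $H$, and constants in $O(\cdot)$ depend only on $H$. Let $k\ge2$, and let $G$ have no $k$ edge-disjoint $H$-expansions. We seek a hitting set of size $k^{O(1)}$.

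We use a lemma of Bruhn and Heinlein~\cite{BH} in the form given in~\cite[Section~4.1]{SU}. It says that if $g_0$ is a vertex-\EP\ function for $H$, and $g$ is an edge-\EP\ function for those host graphs that become $H$-free after deleting one vertex, then $g_0g$ is an edge-\EP\ function for all host graphs. As $H$ is planar, we can take $g_0(k)=O(k\log k)$ by~\cite{CHJR}, and the special host graphs have bounded treewidth by~\cite{RS5}. So we may assume that $G$ has treewidth at most $\omega$, where $\omega$ is bounded.

We ignore isolated vertices and identify an edge set $Y$ with the subgraph it spans. Its \emph{boundary} $\partial Y$ consists of the vertices incident both with $Y$ and with $E(G)\setminus Y$. We obtain $Y^+$ from $Y$ by making $\partial Y$ a clique. Call $Y$ \emph{reducible} if $|\partial Y|\le2$, some vertex of $Y$ is not in $\partial Y$, and $Y^+$ is $H$-free.

\begin{lemma}\label{lem:reduce}
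We may assume that $G$ has no reducible edge set.
\end{lemma}
\begin{proof}
Let $Y$ be reducible. If $|\partial Y|\le1$, we can delete $Y$ by Lemma~\ref{lem:sep}. If $\partial Y=\{u,u'\}$, let $\lambda$ be the maximum number of edge-disjoint $u$--$u'$ paths in $Y$, and let $G'$ arise by replacing $Y$ with $\lambda$ new edges $uu'$. Then $G'$ has fewer vertices and no larger treewidth. It has no $k$ edge-disjoint $H$-expansions, since each expansion needs at most one new edge, which can be replaced by its own path in $Y$.

Consider a hitting set of $G'$. If it contains all new edges, replace them by $\lambda$ edges separating $u$ from $u'$ in $Y$. Otherwise just discard its new edges. By Lemma~\ref{lem:sep} the result is a hitting set of $G$, and it is no larger.
\end{proof}

\begin{lemma}\label{lem:pieces}
The set $E(G)$ can be partitioned into at most $4k$ sets that are $H$-free and have bounded boundary and bounded pathwidth.
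\end{lemma}
\begin{proof}
A tree-decomposition of $G$ yields a rooted binary tree whose leaves are the edges of $G$, such that the set of leaves below any node has at most $\omega+1$ boundary vertices. Repeatedly mark a lowest node for which the leaves below it, but not below a marked node, form an $H$-expansion. Fewer than $k$ nodes get marked. Delete them and the lowest common ancestors of all pairs of them. At most $4k$ components remain, each adjacent to at most two deleted nodes. The set $X$ of edges of $G$ in such a component is $H$-free and satisfies $|\partial X|\le s:=2\omega+2$. It remains to bound the pathwidth of $X$.

A block of $X$ containing at most one cutvertex of $X$ must contain a vertex of $\partial X$ that is not a cutvertex, as otherwise it is reducible. So the block forest of $X$ has at most $s$ leaves, and every block $Y$ has $|\partial Y|\le2s$. Since the block forest is a union of boundedly many paths, it suffices to bound the pathwidth of each block $Y$ with at least four vertices.

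We claim that $Y^+$ is $3$-connected. Otherwise two vertices $u,u'$ separate it, and some component of $Y^+-\{u,u'\}$ avoids the clique $\partial Y$. Let $Y'$ be the set of edges incident with this component. As $Y$ is $2$-connected, $Y'+uu'$ is a minor of $Y$ and thus $H$-free. So $Y'$ is reducible, a contradiction.

Deleting an edge from a $D_{2t+1}$-expansion leaves a $D_t$-expansion. Indeed, if the deletion splits the branch set of a hub, we keep the part with more neighbours on the path; otherwise we keep a suitable half of the path. As $Y$ is $D_h$-free and $Y^+$ has boundedly many additional edges, $Y^+$ is $D_t$-free for a bounded $t$. Now apply Lemma~\ref{lem:pw}.
\end{proof}

\subsection{Thick edges}

Choose a maximal set $E^*\subseteq E(G)$ such that there are no $H$-expansions $M_1,\dots,M_k$ in $G$, repetitions allowed, that pairwise share only edges of $E^*$. Such a set exists because the empty set has this property. Edges in $E^*$ are \emph{thick} and all other edges are \emph{thin}. A path is thick if all its edges are.

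For $A\subseteq E(G)$, a \emph{routing} in $A$ is a set of internally disjoint non-trivial paths in $A$ that meet $\partial A$ exactly in their ends and whose union is a forest. We call $A$ \emph{$b$-tame} if there is a set $F$ of at most $b$ thin edges of $G$, not necessarily in $A$, such that:
\begin{itemize}
\item[(T1)] if $M\subseteq E(G)\setminus F$ is an $H$-expansion, then so is $(M\setminus A)\cup(A\cap E^*)$;
\item[(T2)] for every routing in $A$ that avoids $F$, there is a routing in $A$ of thick paths with the same pairs of ends.
\end{itemize}
A single edge is $1$-tame. The set $E^*$ is $H$-free, since otherwise we could take it $k$ times. Hence
\begin{equation}\label{eq:goal}
\text{if $E(G)$ is $b$-tame, then $G$ has a hitting set of size at most $b$.}
\end{equation}

\begin{lemma}\label{lem:add}
The union of a $b_1$-tame set $A_1$ and a disjoint $b_2$-tame set $A_2$ is $(b_1+b_2)$-tame.
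\end{lemma}
\begin{proof}
Let $F$ be the union of the two witnessing sets. We apply (T1) first to $A_1$ and then to $A_2$, which is possible because thick edges avoid $F$. For (T2), cut the paths of a routing at all vertices of $\partial A_1$. The pieces in $A_1$ form a routing in $A_1$, which we replace by a thick one. The new inner vertices are incident only with edges of $A_1$, so we again have a routing in $A_1\cup A_2$. Then do the same for $A_2$.
\end{proof}

\subsection{Chains}

Fix a set $X$ of the partition in Lemma~\ref{lem:pieces}. We will show that $X$ is $k^{O(1)}$-tame. For $Y\subseteq X$ put $T(Y)=\partial X\cup\partial Y$. The function $|T(\cdot)|$ is submodular. The next lemma is a linear version of the linked decompositions of Thomas~\cite{Thomas}. Paths between vertex sets may be trivial.

\begin{lemma}\label{lem:order}
There is an ordering $e_1,\dots,e_q$ of $X$, with initial segments $X_i=\{e_1,\dots,e_i\}$, such that all $|T(X_i)|$ are bounded and, for all $i<j$, there are $\min_{i\le l\le j}|T(X_l)|$ disjoint $T(X_i)$--$T(X_j)$ paths with edges in $X_j\setminus X_i$.
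\end{lemma}
\begin{proof}
A path-decomposition gives an ordering in which all $|T(X_l)|$ are at most a bounded number $p$. Among all such orderings, choose one that minimises $\sum_l|T(X_l)|$.

Let $Y$ minimise $|T(Y)|$ subject to $X_i\subseteq Y\subseteq X_j$. Every vertex set separating $T(X_i)$ from $T(X_j)$ in $X_j\setminus X_i$ contains $T(Y')$, where $Y'$ consists of $X_i$ and the edges on the side of $T(X_i)$. So Menger's theorem gives $|T(Y)|$ disjoint paths.

Suppose that $|T(Y)|<|T(X_l)|$ whenever $i\le l\le j$. Move the edges of $Y$ in front of all other edges, keeping the order otherwise. For $i<l\le j$, the new initial segment ending in $e_l$ is $X_l\cap Y$ or $X_l\cup Y$. Both sets have value at least $|T(Y)|$, so by submodularity both have value at most $|T(X_l)|$. One of the new segments is $Y$ itself. So the sum has decreased, a contradiction.
\end{proof}

We fix this ordering. An \emph{interval} is a set $X_j\setminus X_i$ with $i<j$, and its \emph{separators} are $T(X_i)$ and $T(X_j)$. Its boundary consists of those of its vertices that lie in these separators.

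A \emph{chain} is a sequence of consecutive intervals $A_1,\dots,A_r$, called \emph{links}, whose separators $T_0,\dots,T_r$ all have the same size $c$, together with $c$ disjoint $T_0$--$T_r$ paths with edges in $A=A_1\cup\dots\cup A_r$. These paths are its \emph{wires}. Since $T_i$ separates $T_0$ from $T_r$, each wire meets each $T_i$ exactly once, and its portion between $T_{i-1}$ and $T_i$ lies in $A_i$.

A \emph{stretch} is a union of consecutive links. Any sequence of consecutive stretches is again a chain, which we call a \emph{subchain}. A chain is \emph{$\alpha$-good} if, for every $b\ge1$, its union is $\alpha b$-tame provided that all its links are $b$-tame.

The following lemma, in the spirit of Simon's factorisation forests~\cite{Simon}, lets us assume that every link looks like the whole chain. Let $\rho$ map the stretches of a chain to $\{0,\dots,d\}$ such that $I\subseteq I'$ implies $\rho(I)\le\rho(I')$. A subchain is \emph{$\rho$-uniform} if all its links have the same value as its union.

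\begin{lemma}\label{lem:uniform}
If $\alpha\ge1$ and every $\rho$-uniform subchain is $\alpha$-good, then the chain is $(3\alpha)^{d+1}$-good.
\end{lemma}
\begin{proof}
Let the links be $b$-tame, and put $b_j=(3\alpha)^{j}b$. We show by induction on $j$ that every stretch of value $j$ is $b_{j+1}$-tame. Starting at its left end, repeatedly cut off a shortest stretch of value $j$. What remains is empty or has smaller value, so it is $b_j$-tame. Each stretch that was cut off consists of one link and possibly a stretch of smaller value, so it is $2b_j$-tame by Lemma~\ref{lem:add}. These stretches form a $\rho$-uniform subchain. Finally, $2\alpha b_j+b_j\le b_{j+1}$.
\end{proof}

We also need folios, as introduced by Robertson and Seymour~\cite{RS13}. Consider a graph with a list of $l$ \emph{roots}, which need not be distinct. Its \emph{folio} is the set of simple rooted graphs on at most $h+l$ vertices, up to isomorphism, that are minors of it in such a way that each root lies in the branch set of the corresponding root.

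If a subgraph of an $H$-expansion meets the rest only in its roots, then replacing it by a graph with the same roots and the same folio gives an $H$-expansion. To see this, contract the components of the branch sets within the subgraph and delete all unused vertices other than roots. Each component contains a root or is a whole branch set, so at most $h+l$ vertices remain.

\begin{lemma}\label{lem:chain}
Every chain is $k^{O(1)}$-good.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:uniform} three times in succession, each time with bounded $d$, and show that the chains that remain are $O(k)$-good. At each stage we write $A_1,\dots,A_r$ for the current chain and $A$ for its union. By Lemma~\ref{lem:add} we may always assume that $r\ge4h+5k$.

Two wires are \emph{adjacent} in a stretch $I$ if $I$ contains a path between them with no inner vertex on a wire. Let $\rho_1(I)$ be the number of pairs of wires adjacent in $I$ plus the number of wires with an edge in $I$. By Lemma~\ref{lem:uniform} we may assume that the chain is $\rho_1$-uniform. Then wires that are adjacent in $A$ are adjacent in every link, and every non-trivial wire has an edge in every link. Let $Z$ be the set of vertices of the trivial wires. The sets $T_i\setminus Z$ are pairwise disjoint.

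For each component of $A-Z$ that contains a non-trivial wire, the edges of $A$ incident with that component form a \emph{strand}. The wires of a strand are those it meets.

\claim{1}{Every strand has at most two wires.}

Otherwise, by Lemma~\ref{lem:fan}(i), a non-trivial wire $W$ is adjacent to two others. In the links $A_1,A_3,\dots,A_{4h-1}$, choose paths from $W$ alternately to these two wires. Their starting vertices are distinct, since $W$ has an edge in each link in between. By Lemma~\ref{lem:fan}(ii), $X$ has a $D_h$-minor. But $X$ is $H$-free. This proves Claim~1.

\medskip
The edges of $A$ in no strand form the \emph{remainder}, whose wires we define to be the trivial wires. The strands and the remainder are the \emph{parts}. Different parts meet only in $Z$, and the boundary of a part consists of ends of its wires. When we pass to subchains below, we restrict the parts and their wires, and these properties persist.

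For a strand $\Pi$ and a stretch $I$, let $\theta_\Pi(I)$ be the maximum number of disjoint thick paths in $(\Pi\cap I)-Z$ between the two separators of $I$. It does not increase when $I$ grows. We apply Lemma~\ref{lem:uniform} to $\rho_2=\sum_\Pi(2-\theta_\Pi)$. So we may assume that each $\theta_\Pi$ is constant on all stretches.

Call a strand $\Pi$ \emph{strong} if $\theta_\Pi$ equals the number of its non-trivial wires, and \emph{weak} otherwise. The remainder also counts as strong. In each strong strand we replace the non-trivial wires by thick ones. Now all wires of strong parts are thick.

For a part $\Pi$ and a stretch $I$, we root $\Pi\cap I$ at the vertices in which the wires of $\Pi$ meet the two separators of $I$, adding these as isolated vertices if necessary. Contracting wires shows that the folio can only grow with $I$. We apply Lemma~\ref{lem:uniform} to the sum of the sizes of these folios. So we may assume that
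\begin{equation}\label{eq:folio}
\text{$\Pi\cap A_i$ has the same folio as $\Pi$, for every part $\Pi$ and every $i$.}
\end{equation}

\claim{2}{All edges of a strong part $\Pi$ are thick.}

Otherwise, by the maximality of $E^*$, there are $H$-expansions $M_1,\dots,M_k$ that pairwise share only edges of $E^*\cup\Pi$. Let $\Pi_i$ be the union of $\Pi\cap A_i$ and the wires of $\Pi$. By~\eqref{eq:folio} it has the same folio as $\Pi$, with the same roots. So the sets $(M_i\setminus\Pi)\cup\Pi_i$ are $H$-expansions. They pairwise share only thick edges, which contradicts the choice of $E^*$ and proves Claim~2.

\medskip
Now suppose that all links are $b$-tame. Let $F_0$ be the union of witnessing sets for $A_1$ and $A_r$. By Claim~1, a weak strand $\Pi$ either has $\theta_\Pi=0$ and contains at most one vertex of $Z$, or has $\theta_\Pi=1$, two non-trivial wires and no vertex of $Z$. In the second case we fix a thick $T_0$--$T_r$ path $Q$ in $\Pi$.

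\claim{3}{For each weak strand $\Pi$ there is a set $R_\Pi\subseteq\Pi\setminus F_0$ that contains all edges of $\Pi\setminus F_0$ outside $A_1\cup A_r$ and has the following property. If $\theta_\Pi=0$, at most one vertex of $R_\Pi$ lies in $T_0\cup T_r$ or is incident with an edge outside $R_\Pi\cup F_0$. If $\theta_\Pi=1$, the only such vertices are two vertices $u$ of $A_1$ and $u'$ of $A_r$ on $Q$, and $R_\Pi$ meets $Q$ in $uQu'$.}

By (T2), the graph $((\Pi\cap A_1)\setminus F_0)-Z$ does not have $\theta_\Pi+1$ disjoint $T_0$--$T_1$ paths. Indeed, thick replacements would avoid $Z$ and therefore lie in $\Pi$. By Menger's theorem a set $U$ of $\theta_\Pi$ vertices meets all its $T_0$--$T_1$ paths. Define $U'$ in the same way in $A_r$.

Consider the components of $(\Pi\setminus F_0)-(Z\cup U\cup U')$ that meet $T_0\cup T_r$, and let $R_\Pi$ consist of the edges of $\Pi\setminus F_0$ incident with none of them. By the choice of $U$ and $U'$, these components do not reach $A_2\cup\dots\cup A_{r-1}$. A vertex of $R_\Pi$ outside $Z\cup U\cup U'$ is not in $T_0\cup T_r$, and all its edges lie in $R_\Pi\cup F_0$. This settles the case $\theta_\Pi=0$.

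If $\theta_\Pi=1$, write $U=\{u\}$ and $U'=\{u'\}$. The path $Q$ reaches $u$ no later than it first meets $T_1$, and symmetrically for $u'$. So $uQu'$ has an edge outside $A_1\cup A_r$ and hence lies in $R_\Pi$. The other vertices of $Q$ lie in components that meet $T_0\cup T_r$. This proves Claim~3.

\claim{4}{If $\Pi$ is weak, $\theta_\Pi=1$ and $R_\Pi+uu'$ has an $H$-minor, then a set $F_\Pi$ of fewer than $k$ thin edges separates $u$ from $u'$ in $G-(F_0\cup R_\Pi)$.}

Otherwise, by Menger's theorem, this graph contains $u$--$u'$ paths $Q_1,\dots,Q_k$ that pairwise share only thick edges. Let $x\in T_0$ and $x'\in T_r$ be the ends of $Q$, and let $W$ and $W'$ be the wires containing them. Contracting $xQu$ and $u'Qx'$ shows that $\Pi+xx'$ has an $H$-minor. By~\eqref{eq:folio}, so does $(\Pi\cap A_i)+x_ix_i'$ for every~$i$, where $x_i$ is the vertex of $W$ in $T_{i-1}$ and $x_i'$ is the vertex of $W'$ in $T_i$.

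Let $1\le j\le k$ and $i=5j-1$. Take the union of
\begin{itemize}
\item the path $Q$ up to its first vertex in $T_{i-3}$;
\item the portions in $A_{i-2}$ of both wires of $\Pi$, with a path witnessing their adjacency in $A_{i-2}$;
\item the portion of $W$ in $A_{i-1}$.
\end{itemize}
This graph is connected, contains $u$, and meets $\Pi\cap A_i$ exactly in $x_i$. Symmetrically we connect $u'$ to $x_i'$, using $Q$, $A_{i+1}$ and $A_{i+2}$. The path $Q_j$ avoids the vertices of $\Pi\cap A_i$, because all their edges lie in $F_0\cup R_\Pi$.

Together these give an $x_i$--$x_i'$ path that can replace the edge $x_ix_i'$. We obtain an $H$-expansion whose thin edges lie in $Q_j$ or in $\Pi\cap(A_{i-2}\cup\dots\cup A_{i+2})$. For $j=1,\dots,k$ these expansions pairwise share only thick edges. This contradiction proves Claim~4.

\medskip
Let $F$ be the union of $F_0$ and all sets $F_\Pi$ from Claim~4. Then $|F|\le2b+ck$. We show that $F$ witnesses the tameness of $A$, which finishes the proof.

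For (T1), let $M$ be an $H$-expansion avoiding $F$, and let $\Pi$ be a weak strand. Apply Lemma~\ref{lem:sep} to $M\cap R_\Pi$ and $M\setminus R_\Pi$. As $R_\Pi\subseteq X$ is $H$-free, the minor can be on the side of $R_\Pi$ only if $\theta_\Pi=1$, the graph $R_\Pi+uu'$ has an $H$-minor, and $M\setminus R_\Pi$ contains a $u$--$u'$ path. Claim~4 excludes this. So we keep an $H$-minor if we delete $M\cap R_\Pi$ and, when $\theta_\Pi=1$, add the thick path $uQu'$. Do this for all weak strands in turn. By Claims~2 and~3, all remaining thin edges of $M$ in $A$ lie in $A_1\cup A_r$. We remove them by applying (T1) to these two links.

For (T2), take a routing in $A$ that avoids $F$. By Claim~3 it uses no edge of $R_\Pi$ if $\theta_\Pi=0$. If $\theta_\Pi=1$, its edges in $R_\Pi$ form at most one $u$--$u'$ path, since its union is a forest. We replace this path by $uQu'$. Again all remaining thin edges lie in $A_1\cup A_r$, and we remove them as in the proof of Lemma~\ref{lem:add}.
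\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:minor}}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
We show that every interval $X_j\setminus X_i$ is $k^{O(1)}$-tame, by downward induction on the bounded number $c=\min_{i\le l\le j}|T(X_l)|$. Cut the interval at all positions $l$ with $|T(X_l)|=c$. Each piece consists of at most two edges and possibly an interval with a larger minimum. So it is $k^{O(1)}$-tame by induction and Lemma~\ref{lem:add}. By Lemma~\ref{lem:order}, the pieces between the first and the last of these positions, if there are any, form a chain. Lemmas~\ref{lem:chain} and~\ref{lem:add} complete the induction.

In particular, each set $X$ of Lemma~\ref{lem:pieces} is $k^{O(1)}$-tame. There are at most $4k$ of them, so $E(G)$ is $k^{O(1)}$-tame. By~\eqref{eq:goal} we are done.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:minor}]
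Let $H$ be any graph with the edge-\EP\ property, and let $J$ be a $3$-connected minor of $H$. Then $H$, and hence $J$, is planar~\cite{RT}. By Proposition~\ref{prop:neg}, $J$ is a $2$-apex forest. By Lemma~\ref{lem:path} it has two vertices whose deletion leaves a path. Together with Proposition~\ref{prop:pos} this proves Theorem~\ref{thm:minor} and, taking $J=H$, Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
If $H$ has treewidth at least $4$, then so does some torso of its Tutte decomposition. This torso is a $3$-connected minor of $H$ and not a $2$-apex forest. Apply Proposition~\ref{prop:neg}.
\end{proof}

\section{Discussion}\label{sec:disc}

What remains of Conjecture~\ref{conj}? A large condensed wall contains a cycle that runs along the paths of its first and third layers and through its two apex vertices. The two bottleneck vertices of the first layer are joined alternately to this cycle, which gives an octahedron minor. So the conjecture fails, and the example at the start of Section~\ref{sec:neg} shows that it fails for $k=2$.

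For $3$-connected graphs, the correct statement uses a single layer in place of the whole wall. Large layers and large double fans have the same minors. Thus Theorem~\ref{thm:main} says that a $3$-connected graph has the edge-\EP\ property if and only if it is a minor of one layer of a condensed wall.

This condition is restrictive. An end of the remaining path has degree at most~$3$, which excludes all $4$-connected graphs. A cubic graph on $n$ vertices that satisfies it has $3n/2\le(n-3)+6$. Hence $K_4$ and the prism are the only $3$-connected cubic graphs with the property.

We have not characterised the graphs of lower connectivity. By Theorem~\ref{thm:minor}, every $3$-connected torso of a graph with the property is a minor of a double fan. What is left is to decide how the torsos may be put together. This does matter, as long ladders fail to have the property although all their torsos are cycles. Likewise, our proof of Theorem~\ref{thm:minor} does not cover minors that are not $3$-connected.

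Finally, the degree of our polynomial depends on $H$. The lower bound is $\Omega(k\log k)$~\cite{RST}, and we expect this to be the true order for all graphs in Proposition~\ref{prop:pos}.

\begin{thebibliography}{99}
\bibitem{BH} H.~Bruhn and M.~Heinlein, $K_4$-subdivisions have the edge-\EP\ property, \emph{SIAM J. Discrete Math.} 35 (2021).
\bibitem{BHJlong} H.~Bruhn, M.~Heinlein and F.~Joos, Long cycles have the edge-\EP\ property, \emph{Combinatorica} 39 (2019).
\bibitem{BHJ} H.~Bruhn, M.~Heinlein and F.~Joos, The edge-\EP\ property, \emph{Combinatorica} 41 (2021); arXiv:1809.11038.
\bibitem{BSwalls} H.~Bruhn and R.~Steck, On the edge-\EP\ property of walls, arXiv:2305.12897.
\bibitem{BSconn} H.~Bruhn and R.~Steck, Connectivity of graphs that do not have the edge-\EP\ property, arXiv:2306.09016.
\bibitem{BSsub} H.~Bruhn and R.~Steck, Subcubic graphs of large treewidth do not have the edge-\EP\ property, arXiv:2306.09058.
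\bibitem{CHJR} W.~Cames van Batenburg, T.~Huynh, G.~Joret and J.-F.~Raymond, A tight \EP\ function for planar minors, \emph{Advances in Combinatorics} 2019:2.
\bibitem{Dang} T.~N.~Dang, \emph{Minors of graphs of large path-width}, Ph.D. thesis, Georgia Institute of Technology, 2018.
\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.
\bibitem{EP} P.~Erd\H os and L.~P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965).
\bibitem{RST} J.-F.~Raymond, I.~Sau and D.~M.~Thilikos, An edge variant of the \EP\ property, \emph{Discrete Math.} 339 (2016).
\bibitem{RT} J.-F.~Raymond and D.~M.~Thilikos, Recent techniques and results on the \EP\ property, \emph{Discrete Appl. Math.} 231 (2017).
\bibitem{RS5} N.~Robertson and P.~D.~Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986).
\bibitem{RS13} N.~Robertson and P.~D.~Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995).
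\bibitem{Simon} I.~Simon, Factorization forests of finite height, \emph{Theoret. Comput. Sci.} 72 (1990).
\bibitem{SU} R.~Steck and A.~Ulmer, On the edge-\EP\ property of ladders, arXiv:2003.03236.
\bibitem{Thomas} R.~Thomas, A Menger-like property of tree-width: the finite case, \emph{J. Combin. Theory Ser. B} 48 (1990).
\bibitem{Tutte} W.~T.~Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.
\end{thebibliography}

\end{document}
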